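\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jx}{\langle x\rangle}
\allowdisplaybreaks

\title[Decaying quasi-periodic potentials]{Multidimensional Schr\"odinger operators with slowly decaying quasi-periodic potentials}
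\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger operator, Wigner--von Neumann potential, absolutely continuous spectrum, Mourre estimate}
\subjclass[2020]{35J10, 35P25, 81Q10}

\begin{document}

\begin{abstract}
We study Schr\"odinger operators on $\R^d$, in any dimension, whose potential is a quasi-periodic sum of plane waves with slowly varying, decaying amplitudes. The model case is a quasi-periodic function $W$ times a decaying envelope.

For analytic $W$ with Diophantine frequencies, we prove that decay like a large power of $1/\log|x|$ is enough for the absolutely continuous spectrum to fill $[0,\infty)$, and we bound the Hausdorff dimension of the singular part. With power decay of any order, $W$ need only be smooth, and the dimension is zero. For finitely many plane waves with arbitrary frequencies and any power decay, we prove that there is no singular continuous spectrum, also over periodic backgrounds. An explicit example shows that for $d\ge2$ the wave operators can exist and fail to be complete.
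\end{abstract}

\maketitle

\section{Introduction}

This paper is about the spectral type of Schr\"odinger operators
\[
H=-\Delta+U+V \quad\text{on } L^2(\R^d),
\]
where $d\ge1$ is arbitrary, $U$ is zero or periodic, and $V$ oscillates and decays slowly. All potentials are real and bounded. General background can be found in \cite{ABG,RS4}.

On a half-line, the spectral type is read off from one scalar measure. In higher dimensions we use the weighted resolvent
\[
\cR(z)=\jx^{-1}(H-z)^{-1}\jx^{-1},\qquad \jx=(1+|x|^2)^{1/2}.
\]
For $\psi\in L^2$, the function $\langle\psi,\cR(z)\psi\rangle$ is the Borel transform of the spectral measure of $\jx^{-1}\psi$. Hence the singular part of $H$ is carried by the set of $E$ at which the norm limit $\cR(E+i0)=\lim_{y\downarrow0}\cR(E+iy)$ fails to exist, and $\pi^{-1}\Im\cR(E+i0)$ is the operator-valued density of the absolutely continuous part.

We now describe the potentials. For $\omega=(\omega_1,\dots,\omega_\nu)\in(\R^d)^\nu$ and $m\in\Z^\nu$, write $m\omega=\sum_j m_j\omega_j$ and $|m|=\max_j|m_j|$, and let
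\[
G_N=\{m\omega : |m|\le N\}.
\]
For $\beta\in C^2(\R^d)$, let $[\beta](x)=\sum_{|\alpha|\le2}\jx^{|\alpha|}|\partial^\alpha\beta(x)|$.

\begin{defn}
A \emph{modulated quasi-periodic potential} with frequencies $\omega$ is a function
\begin{equation}\label{1.1}
V(x)=\sum_{m\in\Z^\nu}e^{i m\omega\cdot x}\beta_m(x)+V_{\rm s}(x),
\end{equation}
where $\beta_{-m}=\bar\beta_m$, $\sum_m\sup_x[\beta_m](x)<\infty$, and $V_{\rm s}$ is real and measurable with $\jx^{1+\sigma}V_{\rm s}$ bounded for some $\sigma\in(0,1/2]$.
\end{defn}

The main example is $V=Wf$, where $W$ is a smooth real quasi-periodic function and $f(x)=\jx^{-\gamma}$ or $f(x)=(\log(1+\jx))^{-\kappa}$. Another is a finite sum of Wigner--von Neumann type terms,
\begin{equation}\label{1.2}
V(x)=\sum_{j=1}^{\nu}\lambda_j\cos(\omega_j\cdot x+\alpha_j)\jx^{-\gamma_j}+V_{\rm s}(x),\qquad \gamma_j>0.
\end{equation}

\begin{defn}
The frequencies $\omega$ are \emph{Diophantine} with exponent $\tau$ if there is $c>0$ such that
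\[
|g_1\wedge\dots\wedge g_s|\ge cN^{-\tau}
\]
for all $N\ge1$, $1\le s\le d$, and linearly independent $g_1,\dots,g_s\in G_N$.
\end{defn}

Here are our two main theorems.

\begin{thm}[Infinitely many plane waves]\label{T1}
Let $H=-\Delta+V$, with $V$ as in \eqref{1.1} and $\omega$ Diophantine with exponent $\tau$. There is a constant $\kappa_0=\kappa_0(d,\nu,\tau,\sigma)$ with the following property. Suppose that one of these conditions holds:
\begin{enumerate}
\item[$1^\circ$] $[\beta_m](x)\le Ce^{-c|m|}(\log(2+|x|))^{-\kappa}$ for some $c>0$ and $\kappa>\kappa_0$;
\item[$2^\circ$] $[\beta_m](x)\le C_j(1+|m|)^{-j}\jx^{-\gamma}$ for some $\gamma>0$ and all $j$.
\end{enumerate}
Then there is a set $S\subset(0,\infty)$, of Hausdorff dimension at most $\kappa_0/\kappa$ in case $1^\circ$ and zero in case $2^\circ$, such that
\begin{enumerate}[\rm (i)]
\item the singular part of $H$ in $(0,\infty)$ is carried by $S$;
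\item for every $E\in(0,\infty)\setminus S$, the limit $\cR(E+i0)$ exists and $\Im\cR(E+i0)\ne0$. In particular, $[0,\infty)$ is an essential support of the absolutely continuous spectrum of $H$.
\end{enumerate}
\end{thm}

Call a lattice \emph{rational} if, after a dilation, all inner products of its vectors are rational.

\begin{thm}[Finitely many plane waves]\label{T2}
Let $H_0=-\Delta+U$, where $U$ is periodic with respect to a lattice $\Gamma$; if $d\ge4$, assume that $\Gamma$ is rational. Let $H=H_0+V$, with $V$ as in \eqref{1.1} and $\omega$ arbitrary. Suppose that $\beta_m=0$ for $|m|>N$ and that $[\beta_m](x)\le C\jx^{-\gamma}$ for some $\gamma>0$. Then there is a locally finite set $S\subset\R$, depending only on $H_0,\omega,N,\gamma$ and finite if $U=0$, such that
\begin{enumerate}[\rm (i)]
\item $H$ has no singular continuous spectrum, and its absolutely continuous spectrum is $\spec H_0$;
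\item the eigenvalues of $H$, repeated according to multiplicity, can accumulate only at points of $S$;
\item away from $S$ and the eigenvalues, $\cR(E+i0)$ exists and is continuous in $E$, and its imaginary part is nonzero when $E\in\spec H_0$.
\end{enumerate}
\end{thm}

Theorem~\ref{T2} applies to every potential \eqref{1.2}. Neither theorem assumes that the potential is small or that the energy is large.

\begin{remark}
Almost every $\omega$ is Diophantine, and so is every $\omega$ with algebraic coordinates. Indeed, the coordinates of $g_1\wedge\dots\wedge g_s$ are integer polynomials in $\omega$ of degree at most $d$ and height $O(N^d)$. In a fixed ball, a nonzero polynomial of this kind has modulus less than $t$ on a set of measure $O(t^{1/d})$, so the first claim follows from the Borel--Cantelli lemma. The second follows from Liouville's inequality.
\end{remark}

\begin{remark}
When $U=0$, each point of the set $S$ in Theorem~\ref{T2} is the squared radius of the smallest ball containing some set of at most $d+1$ points $m\omega$. For $d=1$ these are the familiar resonant energies $(m\omega/2)^2$.
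\end{remark}

In dimensions $d\ge2$, such operators can have continuum states that are not asymptotically free, even when the ordinary wave operators exist.

\begin{thm}\label{T3}
Let $d\ge2$, $1/2<\gamma<1$, and
\[
H=-\Delta+4x_1\jx^{-1-\gamma}\sin 2x_1 .
\]
The strong limits of $e^{itH}e^{it\Delta}$ as $t\to\pm\infty$ exist, and their ranges have infinite codimension in the absolutely continuous subspace of $H$.
\end{thm}

Our starting point is the theorem of Lukic \cite{L1} on Jacobi and Verblunsky coefficients of generalized bounded variation in $\ell^p$, which extended the $\ell^2$ result of Wong \cite{Won}; see also \cite{JS}. It says that the singular spectrum inside the essential spectrum lies in a finite set, off which the density is continuous and positive. Versions for continuum operators and periodic backgrounds are in \cite{L2,LO}. Infinitely many frequencies, still with $L^p$ decay, are treated in \cite{L3}, where the singular part is estimated in Hausdorff dimension. All of these proofs use Pr\"ufer variables and are one-dimensional. Theorems~\ref{T1} and \ref{T2} carry this theory to every dimension, and case $1^\circ$ of Theorem~\ref{T1} allows potentials that lie in no $L^p$ with $p<\infty$.

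In higher dimensions, earlier work on such potentials needs faster decay or special frequencies. Denisov \cite{Den} and Laptev--Naboko--Safronov \cite{LNS} obtain absolutely continuous spectrum for oscillating potentials under conditions which, on the power scale, require decay faster than $|x|^{-1/2}$. Jecko--Mbarek \cite{JM} prove a limiting absorption principle for perturbations of $|x|^{-\gamma}\sin(k|x|)$ with $\gamma>1/2$, at energies below $k^2/4$. Mandich \cite{Man} treats a plane wave with amplitude $1/|n|$ on $\Z^d$, near the spectral edges. Gol\'enia--Mandich \cite{GM} obtain bands of absolutely continuous spectrum on $\Z^d$ for oscillations with an integer period. We know of no published result for $d\ge2$ that covers general frequencies with decay $|x|^{-1/2}$ or slower. The general $L^2$ criterion conjectured by Simon is now known to be false \cite{BY}.

A question of Last, recorded in \cite{L1}, asks how fast an envelope $f$ must decay for $Wf$ to produce no singular continuous spectrum. Theorem~\ref{T2} shows that, for trigonometric polynomials $W$ and regular envelopes, any power is enough in any dimension. We do not decide whether the set $S$ of Theorem~\ref{T1} can carry singular continuous spectrum, and we do not find the best $\kappa_0$. Also, for $d=1$ the results of \cite{L1,L2,LO} ask less regularity of the amplitudes than Theorem~\ref{T2} and exclude embedded eigenvalues outside their exceptional sets.

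The proofs use Mourre's method \cite{Mou} with a conjugate operator $A=\Re(x\cdot F(D))$, where $D=-i\nabla$. The commutator $[V,A]$ is in general unbounded, of size $|x|^{1-\gamma}$. We choose the vector field $F$ to be unchanged by any $p$ consecutive scatterings that start near the energy shell, and we show that functions of $H$ localized at that energy are then regular with respect to $A$. All bounds are polynomial in $p$ and in the size of $F$. This lets us use a different $A$ at each length scale, which is how Theorem~\ref{T1} deals with a dense set of thresholds. Conjugate operators with periodic symbols appear in \cite{Nak,GM}, and Mourre theory for periodic operators is due to G\'erard--Nier \cite{GN}. Other borrowed ideas are credited where they are used.

Section~2 defines the vector fields we need. Sections~3 and 4 construct them for the Laplacian and for periodic operators. Section~5 contains a quantitative form of Mourre's theorem, and Section~6 verifies its hypotheses. Theorems~\ref{T1} and \ref{T2} are proved in Section~7, and Theorem~\ref{T3} in Section~8.

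\section{Escape Fields}

In this section we set up one notation for two settings and isolate the geometric input of the proofs.

In the \emph{free setting}, $H_0=-\Delta$, momentum space is $\Xi=\R^d$, and $H_0(\xi)=|\xi|^2$ acts on $\C$. In the \emph{periodic setting}, $H_0=-\Delta+U$, $\Xi=\R^d/\Gamma^*$ with $\Gamma^*$ the dual lattice, and $H_0(\xi)=(D+\xi)^2+U$ acts on $L^2(\R^d/\Gamma)$. In both settings $H_0$ is the direct integral of the $H_0(\xi)$, and $2D$ has fibers $\nabla H_0(\xi)$. For a bounded function $\chi$ on $\Xi$, the operator $\chi(D)$ commutes with $H_0$.

Given an energy $E$, the compact sets
\[
\cF_\delta=\{\xi\in\Xi:\dist(E,\spec H_0(\xi))\le\delta\}
\]
decrease to the Fermi surface $\cF_0$ as $\delta\downarrow0$. Throughout, $K\subset\Xi$ is a finite set with $0\in K=-K$, and $K_j=K+\dots+K$ ($j$ times), $K_0=\{0\}$. We fix an even function $\theta\in C_c^\infty((-1,1))$ with $0\le\theta\le1$ and $\theta=1$ on $[-1/2,1/2]$.

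\begin{defn}\label{D2.1}
Let $p$ be a positive integer, $M\ge p$, and $\delta=1/M$. An \emph{escape field} for $(K,p)$ at energy $E$, of \emph{size} $M$, is a smooth compactly supported map $F:\Xi\to\R^d$ such that
\begin{enumerate}[\rm (a)]
\item $F(\xi)=\int e^{iy\cdot\xi}\,d\hat F(y)$, with $\int\langle y\rangle^5\,d|\hat F|(y)\le M$;
\item $F(\xi+g)=F(\xi)$ whenever $g\in K_p$ and $\dist(\xi,\cF_\delta)\le\delta$;
\item $\langle u,2F(D)\cdot Du\rangle\ge\delta\|u\|^2$ for $u\in\Ran\one_{[E-\delta,E+\delta]}(H_0)$.
\end{enumerate}
\end{defn}

An escape field of size $M$ also has every larger size.

A \emph{$K$-path} in a set $X\subset\Xi$ is a finite sequence of distinct points of $X$ whose consecutive differences, called steps, lie in $K$. The \emph{$K$-clusters} of $X$ are the classes of points that can be joined by such paths.

For a finite set $\cC\subset\Xi$ and small $r>0$, put
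\[
\theta_{\cC,r}(\xi)=\sum_{\xi'\in\,\cC+K_p}\theta(|\xi-\xi'|/r),
\]
where each point of the set $\cC+K_p$ is counted once.

\begin{lemma}\label{L2.1}
If $\xi$ has distance at least $r$ from $(\cC+K_{2p})\setminus\cC$, then
\begin{equation}\label{2.1}
\theta_{\cC,r}(\xi+g)=\sum_{c\in\cC}\theta(|\xi-c|/r)\qquad\text{for all }g\in K_p .
\end{equation}
\end{lemma}

\begin{proof}
The left side is the sum of $\theta(|\xi-\xi'|/r)$ over $\xi'\in\cC+K_p-g$. This set contains $\cC$ and is contained in $\cC+K_{2p}$.
\end{proof}

We say that $v\in\R^d$ is \emph{outgoing} at $\xi\in\cF_0$ if the form $v\cdot\nabla H_0(\xi)$ is positive definite on $\ker(H_0(\xi)-E)$. We call $E$ \emph{regular} for $(K,p)$ if every $K_{2p}$-cluster of $\cF_0$ is finite and has a vector which is outgoing at all of its points.

\begin{lemma}\label{L2.2}
At a regular energy there is an escape field of some size.
\end{lemma}

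\begin{proof}
Continuity of Riesz projections gives the following fact. If a continuous field $F$ is outgoing at $\xi_0\in\cF_0$, then for all small $\delta$ and all $\xi$ in a fixed neighborhood of $\xi_0$,
\begin{equation}\label{2.2}
F(\xi)\cdot\nabla H_0(\xi)\ge\delta\quad\text{on }\Ran\one_{[E-\delta,E+\delta]}(H_0(\xi)).
\end{equation}

Let $\xi_0\in\cF_0$ have cluster $\cC$ and outgoing vector $v$. The finite set $(\cC+K_{2p})\setminus\cC$ misses $\cF_0$. Choose $r$ so small that this set has distance greater than $2r$ from $\cF_0$, and that $v$ is outgoing at every point of $\cF_0$ within $r$ of $\cC$. Finitely many of the balls $\{|\xi-\xi_0|<r/2\}$ cover $\cF_0$. With the corresponding data, let $F=\sum_i v_i\theta_{\cC_i,r_i}$.

On a neighborhood of $\cF_0$, \eqref{2.1} holds for every $i$, which gives (b) for small $\delta$. It also shows that at each point of $\cF_0$, $F$ is a nontrivial nonnegative combination of outgoing vectors, and hence is outgoing. Now \eqref{2.2} and compactness give (c), and (a) holds for large $M$.
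\end{proof}

\section{Clusters --- The Laplacian}

In this section we work in the free setting, where $\cF_\delta=\{\xi:||\xi|^2-E|\le\delta\}$. We first bound the clusters. The argument is modeled on Bourgain's separation lemma for lattice points near a sphere \cite{Bou}. Related resonance geometry and Diophantine conditions appear in \cite{PS}. The constants $c_1,c_2,c_3$ depend only on $d,\nu,\tau$.

\begin{lemma}\label{L3.1}
Let $n_0=1$ and $n_s=n_{s-1}+(3Nn_{s-1})^{\nu s}$. Suppose either that $\delta=0$, or that $\omega$ is Diophantine, $N$ is large, and $\delta\le N^{-c_1}$ for a suitable $c_1$. Then, for every $E$, each $G_N$-cluster of $\cF_\delta$ lies in a translate of $G_{Nn_d}$.
\end{lemma}

\begin{proof}
We show by induction on $s\le d$ that the steps of a $G_N$-path with $n_s$ steps span a space of dimension greater than $s$. For $s=d$ this says that no such path exists, which proves the lemma. The case $s=0$ is clear.

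Suppose that the steps of a path $\xi_0,\dots,\xi_{n_s}$ span a space $\mathcal V$ of dimension at most $s$. By induction, any $n_{s-1}$ consecutive steps span $\mathcal V$, and $\dim\mathcal V=s$. So for each $i\le n_s-n_{s-1}$ there is a basis $g_1,\dots,g_s\in G_{Nn_{s-1}}$ of $\mathcal V$ with $\xi_i+g_l\in\cF_\delta$, and therefore
\[
\bigl|2\xi_i\cdot g_l+|g_l|^2\bigr|\le2\delta,\qquad l=1,\dots,s.
\]
There are at most $(3Nn_{s-1})^{\nu s}$ possible bases, so two indices $i\ne j$ share one. The vector $w=\xi_i-\xi_j$ is a nonzero element of $\mathcal V\cap G_{Nn_s}$ with $|w\cdot g_l|\le2\delta$ for all $l$. Expanding it in the dual basis gives
\[
|w|\le 2s\delta\,\frac{\max_l|g_l|^{s-1}}{|g_1\wedge\dots\wedge g_s|}.
\]
This is impossible if $\delta=0$. In the Diophantine case, $|w|$ and the denominator are bounded below by fixed negative powers of $N$, and the $|g_l|$ are bounded above by a fixed power. So it is also impossible for $\delta\le N^{-c_1}$ with $c_1$ large.
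\end{proof}

Let $\Theta(n)$ be the set of numbers $\rho^2$, where $\rho$ is the radius of the smallest ball containing a nonempty set of at most $d+1$ points of $G_n$. It has at most $(3n)^{\nu(d+1)}$ elements.

\begin{lemma}\label{L3.2}
Let $\cC\subset\cF_\delta$ be nonempty and lie in a translate of $G_n$, and let $v$ be the point of its convex hull nearest to the origin. Then
\[
v\cdot c\ge\dist(E,\Theta(n))-\delta\qquad\text{for all }c\in\cC.
\]
\end{lemma}

\begin{proof}
Write $v=\sum t_j\xi_j$ as a convex combination of at most $d+1$ points of $\cC$. Let the smallest ball containing them have center $a$ and radius $\rho$. Then $\rho^2\le E+\delta$, and
\[
\rho^2\ge\sum t_j|\xi_j-a|^2\ge\sum t_j|\xi_j-v|^2\ge E-\delta-|v|^2 .
\]
Thus $\dist(E,\Theta(n))\le\delta+|v|^2$. Finally, $v\cdot c\ge|v|^2$ by convexity.
\end{proof}

\begin{lemma}\label{L3.3}
\begin{enumerate}[\rm (i)]
\item For any $\omega,N,p$, there is $n$ such that every energy outside $\Theta(n)$ is regular for $(G_N,p)$.
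\item Let $\omega$ be Diophantine. There are $c_2\ge1$ and sets $S_N$ with the following property. If $J\subset(0,\infty)$ is compact, $b\ge1$, and $N$ is large, then $S_N$ has at most $N^{c_2}$ points, and at every $E\in J$ with $\dist(E,S_N)\ge N^{-b}$ there is an escape field for $(G_N,N)$ of size $N^{c_2b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemmas~\ref{L3.1} and \ref{L3.2} with $\delta=0$ to $K_{2p}=G_{2pN}$.

(ii) Now $K_{2p}=G_{2N^2}$. Let $\delta_1=N^{-c_3b}$ with $c_3\ge2$ large. By Lemma~\ref{L3.1}, each $K_{2p}$-cluster of $\cF_{\delta_1}$ lies in a translate of $G_n$, where $n$ is a polynomial in $N$ determined by $d$ and $\nu$. Put $S_N=\Theta(n)$ and $r=\delta_1/N$. For large $N$, the $2r$-neighborhood of the sphere $\cF_0$ lies in $\cF_{\delta_1}$.

Choose $O(r^{1-d})$ points $\xi_i\in\cF_0$ such that every point of $\cF_0$ is within $r/4$ of one of them. Let $\cC_i$ be the cluster of $\xi_i$ in $\cF_{\delta_1}$, let $v_i$ be given by Lemma~\ref{L3.2}, and let $F=\sum_iv_i\theta_{\cC_i,r}$. Note that $|v_i|=O(1)$.

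Let $\xi$ be within $r/4$ of $\cF_0$. Since $(\cC_i+K_{2p})\setminus\cC_i$ misses $\cF_{\delta_1}$, Lemma~\ref{L2.1} gives
\[
F(\xi+g)=\sum_i\sum_{c\in\cC_i}\theta(|\xi-c|/r)\,v_i\qquad\text{for all }g\in K_p .
\]
In every nonzero term, $v_i\cdot\xi\ge N^{-b}-\delta_1-O(r)\ge N^{-b}/2$, and at least one coefficient equals $1$. So $2F(\xi)\cdot\xi\ge N^{-b}$. This proves (b) and (c) with $\delta=N^{-c_2b}$, for large $c_2$. Finally, $F$ is a sum of $r^{1-d}N^{O(1)}$ bumps, each contributing $O(r^{-5})$ to the integral in (a).
\end{proof}

\section{Clusters --- Periodic Operators}

In this section $H_0$ is as in Theorem~\ref{T2}, and we prove the analog of Lemma~\ref{L3.3}(i). Analyticity takes the place of the curvature of the sphere. The first lemma is a version of the argument of Thomas \cite{Tho}.

\begin{lemma}\label{L4.1}
No Fermi surface contains a circle $\xi+\R b$ with $b\in\Gamma^*\setminus\{0\}$. In particular, no band function is constant, so $\spec H_0$ has no isolated points.
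\end{lemma}

\begin{proof}
Otherwise, by the analytic Fredholm theorem, $E$ is an eigenvalue of $H_0(\xi+tb)$ for all $t\in\C$. The operator $(D+\xi+tb)^2$ is diagonal in the Fourier basis, with entries
\[
q_k(t)=(\xi+k+tb)\cdot(\xi+k+tb),\qquad k\in\Gamma^*.
\]
We get a contradiction once we find $t$ with $\inf_k|q_k(t)|\ge|E|+\|U\|_\infty+1$.

If $\Gamma$ is rational, then $b\cdot\Gamma^*$ is a discrete subgroup of $\R$. Choose $\Re t$ so that the numbers $(\xi+k+b\Re t)\cdot b$ stay away from zero. Then $\inf_k|\Im q_k(t)|\to\infty$ as $\Im t\to\infty$.

If $d\le3$, write $q_k(t)=|b|^2(t-t_k)(t-\bar t_k)$, where
\[
t_k=-\frac{(\xi+k)\cdot b}{|b|^2}+i\,\frac{\dist(\xi+k,\R b)}{|b|}.
\]
In the rectangle $0\le\Re t\le1$, $R\le\Im t\le2R$, the required bound can fail only within distance $O(1/R)$ of some $t_k$. The number of $k$ with $t_k$ within distance $1$ of the rectangle is $O(R^{d-1})$. So the bad set has area $O(R^{d-3})$, which is less than $R$ for large $R$.
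\end{proof}

\begin{lemma}\label{L4.2}
For any $K$ and any compact interval $J$, the $K$-paths in the Fermi surfaces with $E\in J$ have bounded length.
\end{lemma}

\begin{proof}
The pairs $(\xi,E)\in\Xi\times J$ at which a path with $n$ steps starts form a decreasing sequence of compact sets. So it suffices to show, for fixed $E$, that the union $Z$ of the infinite clusters of $\cF_0$ is empty.

The ring of real-analytic functions on the torus $\Xi$ is Noetherian \cite{Fri}. Their zero sets are therefore the closed sets of a translation-invariant Noetherian topology, to which ``closed'' and ``irreducible'' refer in the next paragraph. The set $\cF_0$ is such a zero set: take the function
\[
\det\bigl(1-(E+a)^d(H_0(\xi)+a)^{-d}\bigr),\qquad a>|E|+\|U\|_\infty .
\]

The starting points of paths with $n$ steps form a finite union of intersections of translates of $\cF_0$. Intersecting over $n$, we see that $Z$ is closed. Suppose $Z\ne\emptyset$, and let $G\subset\Xi$ be the group generated by $K$. On the finitely many irreducible components of $Z$, define the preorder $Y\preceq Y'$ if $Y+g\subset Y'$ for some $g\in G$, and choose a maximal $Y$. For each $n$, $Y$ is covered by the finitely many closed sets $\bigcap_{i\le n}(Z-g_i)$, where $0=g_0,\dots,g_n$ runs over the $K$-paths in $G$. By irreducibility, one of these sets contains $Y$. Hence $Y+g\subset Z$ for infinitely many $g\in G$, and infinitely many of these $g$ put $Y+g$ in the same component $Y'$. By maximality, $Y'+g'\subset Y$ for some $g'\in G$. Thus $Y+h\subset Y$ for infinitely many $h\in G$.

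The torsion subgroup of $G$ is finite, so one such $h$ has infinite order. In the usual topology, the closure of $\{nh:n\ge0\}$ is then a subgroup of positive dimension, and it contains a circle $\R b$. A translate of this circle lies in $Y\subset\cF_0$, contrary to Lemma~\ref{L4.1}.
\end{proof}

\begin{lemma}\label{L4.3}
For any $(K,p)$, the energies which are not regular form a locally finite set.
\end{lemma}

\begin{proof}
Fix a compact interval $J$. By Lemma~\ref{L4.2}, every $K_{2p}$-cluster with $E\in J$ has the form $\xi+\mathcal A$, with $\mathcal A$ in a finite list of finite sets. Fix $\mathcal A$, lift it to $\R^d$, and put $\mathbf H(\xi)=\bigoplus_{g\in\mathcal A}H_0(\xi+g)$.

Suppose that the cluster $\xi+\mathcal A$ has no outgoing vector. By the separation theorem, $0$ lies in the convex hull of the vectors $\langle u,\nabla\mathbf H(\xi)u\rangle$, where $u$ runs over the unit vectors of $\ker(\mathbf H(\xi)-E)$. By Carath\'eodory's theorem, this kernel contains $u_0,\dots,u_d$ with
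\begin{equation}\label{4.1}
\sum_j\|u_j\|^2=1,\qquad\sum_j\langle u_j,\nabla\mathbf H(\xi)u_j\rangle=0 .
\end{equation}
By compactness, it suffices to show that only finitely many values $E$ arise in this way from pairs $(\xi,E)$ near a given $(\xi_0,E_0)$.

For $\xi$ near $\xi_0$, the spectral subspace of $\mathbf H(\xi)$ for a small interval around $E_0$ is the range of a real-analytic isometry $\iota(\xi)$ defined on a fixed $\C^n$. Consider the real-analytic function
\[
(\xi,w_0,\dots,w_d)\mapsto\sum_j\langle\iota(\xi)w_j,\mathbf H(\xi)\iota(\xi)w_j\rangle,\qquad\sum_j|w_j|^2=1 .
\]
If $u_j=\iota(\xi)w_j$ lie in $\ker(\mathbf H(\xi)-E)$ and satisfy \eqref{4.1}, then this function has a critical point there, with critical value $E$. A real-analytic function takes only finitely many values at the critical points in a compact set \cite{SS}. This proves the lemma.
\end{proof}

\section{A Quantitative Limiting Absorption Principle}

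In this section we prove a form of Mourre's theorem with polynomial constants, together with a lower bound on the spectral density. Part (i) follows the differential inequality method of \cite{Mou} and \cite[Ch.~7]{ABG}. Given a self-adjoint $A$, we write $Y(t)=e^{-itA}Ye^{itA}$. The exponents $C$ depend only on $\sigma\in(0,1/2]$, and $\Lambda$ is large in terms of $\sigma$.

\begin{lemma}\label{L5.1}
Let $H$ and $A$ be self-adjoint on $L^2(\R^d)$. Let $\varphi:\R\to\C$ be bounded and continuous, with $\varphi(\lambda)=\lambda-E$ for $|\lambda-E|\le1/\Lambda$ and
\begin{equation}\label{5.1}
\Im\varphi\le0,\qquad|\varphi(\lambda)|\ge\tfrac12\min(|\lambda-E|,1).
\end{equation}
Let $T=\varphi(H)$. Suppose that $T(t)$ has a norm derivative $B(t)$, and that $B=B(0)$ satisfies, for $|t|\le1$,
\begin{equation}\label{5.2}
\|B\|\le\Lambda,\qquad\|B(t)-B\|\le\Lambda|t|^\sigma,\qquad\Re B\ge\Lambda^{-1}-\Lambda T^*T .
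\end{equation}
\begin{enumerate}[\rm (i)]
\item For $\psi$ in the domain of $A$, $a\in\R$, and distinct $z,z'\in\C_+$ within $\Lambda^{-C}$ of $E$, the function $h_\psi(z)=\langle\psi,(H-z)^{-1}\psi\rangle$ obeys
\[
|h_\psi(z)|+\frac{|h_\psi(z)-h_\psi(z')|}{|z-z'|^{\sigma/2}}\le\Lambda^C\|\langle A-a\rangle\psi\|^2 .
\]
\item Suppose also that
\begin{equation}\label{5.3}
\|\langle A\rangle\jx^{-1}\|\le\Lambda,\qquad\|\jx e^{itA}\jx^{-1}\|\le3\quad\text{for }|t|\le1/\Lambda .
\end{equation}
If a unit vector $u$ satisfies $\|Tu\|\le\Lambda^{-C}$ for a sufficiently large $C$, then $\|\Im\cR(E+i0)\|\ge\Lambda^{-1}\|\jx u\|^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may take $a=0$, $E=0$, and $\|\langle A\rangle\psi\|=1$. Let $\varepsilon_0=\Lambda^{-4/\sigma}$. For $0<\varepsilon\le\varepsilon_0$ and $z\in\C_+$ with $|z|\le\varepsilon_0$, put
\[
P_\varepsilon=T-z-i(T(\varepsilon)-T).
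\]
By \eqref{5.1} and \eqref{5.2},
\[
-\Im\langle u,P_\varepsilon u\rangle\ge\varepsilon(\Lambda^{-1}-\Lambda\varepsilon^\sigma)\|u\|^2-\varepsilon\Lambda\|Tu\|^2 .
\]
Since $\|Tu\|\le\|P_\varepsilon u\|+(|z|+\Lambda\varepsilon)\|u\|$, it follows that
\[
\frac{\varepsilon}{2\Lambda}\|u\|^2\le|\langle u,P_\varepsilon u\rangle|+2\varepsilon\Lambda\|P_\varepsilon u\|^2 .
\]
The same holds for $P_\varepsilon^*$, because $T$ is normal. So $X_\varepsilon=P_\varepsilon^{-1}$ exists and has norm at most $4\Lambda/\varepsilon$. With $k_\varepsilon(z)=\langle\psi,X_\varepsilon\psi\rangle$, we also get
\begin{equation}\label{5.4}
\|X_\varepsilon\psi\|^2,\ \|X_\varepsilon^*\psi\|^2\le4\Lambda^2\varepsilon^{-1}(1+|k_\varepsilon|).
\end{equation}

We have $\partial_\varepsilon P_\varepsilon=-iB(\varepsilon)$ and $i[P_\varepsilon,A]=B-i(B(\varepsilon)-B)$. Hence, as forms on the domain of $A$,
\[
\partial_\varepsilon X_\varepsilon=[X_\varepsilon,A]+(i-1)X_\varepsilon(B(\varepsilon)-B)X_\varepsilon .
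\]
By \eqref{5.4} and $\sigma\le1/2$, this gives $|\partial_\varepsilon k_\varepsilon|\le12\Lambda^3\varepsilon^{\sigma-1}(1+|k_\varepsilon|)$. The coefficient has integral at most $1$ over $(0,\varepsilon_0)$. Gronwall's inequality yields
\[
|k_\varepsilon|\le\Lambda^C,\qquad|k_\varepsilon-k_0|\le\Lambda^C\varepsilon^\sigma,\qquad k_0(z)=\langle\psi,(T-z)^{-1}\psi\rangle .
\]
By \eqref{5.4} again, $|\partial_zk_\varepsilon|\le\Lambda^C/\varepsilon$. Taking $\varepsilon=|z-z'|^{1/2}$ proves the stated bound for $k_0$ when $|z|,|z'|\le\varepsilon_0^2/2$. Finally, $(T-z)^{-1}-(H-z)^{-1}$ extends holomorphically to $|z|<1/(4\Lambda)$ with norm at most $6\Lambda$, by the spectral theorem. So the bound holds for $h_\psi$.

(ii) By (i), \eqref{5.3} and polarization, $\cR(E+i0)$ exists. Let $y=\Lambda^{-C}\ge\|Tu\|$ and $u_t=e^{itA}u$, and define
\[
\psi_a=(2\pi)^{-1/2}\int\theta(\Lambda t)e^{-ita}u_t\,dt,\qquad a\in\R .
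\]
Plancherel's theorem, with an integration by parts for the first bound, gives
\begin{equation}\label{5.5}
\int\|\langle A-a\rangle\psi_a\|^2da=O(\Lambda),\qquad\int\|\jx\psi_a\|^2da\le\frac{18}{\Lambda}\|\jx u\|^2,
\end{equation}
and also
\begin{equation}\label{5.6}
\int\Im h_{\psi_a}(E+iy)\,da=\int\theta(\Lambda t)^2\Im h_{u_t}(E+iy)\,dt .
\end{equation}
For $|t|\le y/\Lambda$ we have $\|Tu_t\|=\|T(t)u\|\le2y$. By Chebyshev's inequality, the spectral measure of $u_t$ then gives mass at least $3/4$ to $[E-4y,E+4y]$, so $\Im h_{u_t}(E+iy)\ge3/(68y)$. Thus \eqref{5.6} is at least $1/(12\Lambda)$.

By (i) and \eqref{5.5}, replacing $y$ by $0$ on the left of \eqref{5.6} changes it by at most a fixed power of $\Lambda$ times $y^{\sigma/2}$. If the exponent in $y$ is large enough, we conclude that
\[
\frac1{24\Lambda}\le\int\Im h_{\psi_a}(E+i0)\,da\le\frac{18}{\Lambda}\|\Im\cR(E+i0)\|\,\|\jx u\|^2 .\qedhere
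\]
\end{proof}

\section{The Conjugate Operator}

In this section we turn an escape field into resolvent estimates. Fix $H_0$, a compact interval $J$, and $\sigma$. The exponents $C,C_0,C_1,C_2\ge1$ depend only on $d$ and $\sigma$. Multiplicative constants may also depend on $H_0$ and $J$, and we absorb them by taking $M$ large. No constant depends on $K$, $p$ or $\omega$.

\begin{prop}\label{P6.1}
There are $C_0,C_1,C_2$ and $M_0$ with the following property. Suppose there is an escape field for $(K,p)$ at $E\in J$ of size $M\ge M_0$. Let $H=H_0+V_1+V_2$, where $V_1=\sum_me^{im\omega\cdot x}\beta_m$ is a finite sum with $\beta_{-m}=\bar\beta_m$ whose frequencies, viewed in $\Xi$, lie in $K$. Assume that, for some $L\ge M$,
\begin{equation}\label{6.1}
\epsilon:=\sum_m\sup_x\jx^{2/p}[\beta_m](x)\le M^{-C_0},\qquad|V_2(x)|\le L\jx^{-1-\sigma}.
\end{equation}
\begin{enumerate}[\rm (i)]
\item Some neighborhood of $E$ contains only finitely many eigenvalues of $H$, counted with multiplicity.
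\item Suppose that $0<\eta\le1$ and
\begin{equation}\label{6.2}
\|\jx^{-\sigma}\one_{[E-\eta,E+\eta]}(H)\|\le L^{-C_1}.
\end{equation}
Let $\Lambda=(L/\eta)^{C_2}$. Then $\|\cR(z)-\cR(z')\|\le\Lambda|z-z'|^{\sigma/2}$ for $z,z'\in\C_+$ within $1/\Lambda$ of $E$.
\item If \eqref{6.2} holds and $E\in\spec H_0$, then $\|\Im\cR(E+i0)\|\ge1/\Lambda$.
\end{enumerate}
\end{prop}

The proof takes up the rest of the section. We will impose finitely many conditions of the form $M^C\epsilon\le1$, with $C$ independent of $C_0$; they all hold if $C_0$ is large. Let $F$ be the escape field, $\delta=1/M$, and $r=\delta/(4p)$. Note that $r\ge1/(4M^2)$. Write $\cB_\rho$ for the closed ball of radius $\rho$ about the origin.

We first reduce to the case that all $\hat\beta_m$ are supported in $\cB_r$. Let $\phi$ be a real even Schwartz function with integral $1$ and Fourier support in $\cB_1$, and replace $\beta_m$ by its convolution with $r^d\phi(r\,\cdot)$. Since $\langle x+y\rangle^{\pm1}\le2\jx^{\pm1}\langle y\rangle$, this multiplies $\epsilon$ by at most $M^C$. By Taylor's formula and evenness of $\phi$, it changes $V_1$ by at most $M^C\epsilon\jx^{-2}$. We add this difference to $V_2$, which at most doubles $L$.

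We say that $u$ \emph{has momenta in} a closed set $\Omega\subset\Xi$ if $\one_\Omega(D)u=u$. Let
\[
\Omega_j=\cF_\delta+K_j+\cB_{jr}.
\]
Choose a smooth $\chi:\Xi\to[0,1]$, equal to $1$ on $\Omega_{p-1}$ and supported in $\Omega_{p-1}+\cB_{2r}$, with $\|\chi\|_{C^2}\le M^C$. Put
\[
Q=1-\chi(D),\quad V'=V_1-QV_1Q,\quad H_1=H_0+V_1,\quad H'=H_0+V'.
\]
If $u$ has momenta in $\Omega_j$, then $V_1u$ and $V'u$ have momenta in $\Omega_{j+1}$.

We need some weighted bounds. Let $L^2_a=\jx^{-a}L^2$. For $0\le s\le2$, let $\|Y\|_s$ be the supremum of the norms of $Y:L^2_a\to L^2_{a+s}$ over $-2\le a\le2-s$. This quantity is nondecreasing in $s$ and invariant under adjoints, and $\|YY'\|_{s+s'}\le\|Y\|_s\|Y'\|_{s'}$. Commuting twice with the coordinates $x_j$ and interpolating, we get
\begin{equation}\label{6.3}
\begin{gathered}
\|Q\|_0\le M^C,\qquad\|V_1\|_{2/p}+\|V'\|_{2/p}\le M^C\epsilon,\\
\|(\tilde H-w)^{-1}\|_0\le M^C\langle w\rangle^2|\Im w|^{-3}\quad\text{for }\tilde H=H_0,H_1,H'.
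\end{gathered}
\end{equation}
The last bound holds for $H$ with $L^C$ in place of $M^C$. We use the Helffer--Sj\"ostrand formula \cite[Ch.~2]{Dav} in the following form: if $|f^{(j)}(\lambda)|\le a\langle\lambda\rangle^{-1-j}$ for $j\le20$, then for every self-adjoint $\tilde H$,
\begin{equation}\label{6.4}
f(\tilde H)=\int(\tilde H-w)^{-1}d\mu_f(w),\qquad\int\frac{\langle w\rangle^{n-1}}{|\Im w|^{n}}\,d|\mu_f|(w)=O(a)
\end{equation}
for $1\le n\le10$. Here $\mu_f$ is a measure on $\C\setminus\R$ depending only on $f$.

Let $\zeta_j(\lambda)=\theta(2^j(\lambda-E)/\delta)$, and set
\[
\varphi(\lambda)=(\lambda-E)\zeta_3(\lambda)-i(1-\zeta_3(\lambda)).
\]
This function satisfies \eqref{5.1}, equals $\lambda-E$ for $|\lambda-E|\le\delta/16$, and obeys $|\varphi(\lambda)|\le16M|\lambda-E|$. The function $f=\varphi+i$ has compact support, and $f=\zeta_2f$. Write $T_0=\varphi(H_0)$, $T'=\varphi(H')$, and $T=\varphi(H)$.

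The conjugate operator is
\[
A=\tfrac12\bigl(x\cdot F(D)+F(D)\cdot x\bigr).
\]
In Fourier variables, $A$ generates the unitary group induced by the flow of $F$. So it is essentially self-adjoint on the Schwartz space, and $e^{itA}$ preserves that space and $H^2(\R^d)$. In the periodic setting the flow commutes with translations by $\Gamma^*$, so $e^{itA}$ commutes with $U$. Therefore
\begin{equation}\label{6.5}
i[H_0,A]=2F(D)\cdot D,
\end{equation}
and both this operator and its commutator with $A$ map $H^2$ to $L^2$ with norm at most $M^C$. By Definition~\ref{D2.1}(a), the operators $A$ and $[x_j,A]$ map $L^2_a$ to $L^2_{a-1}$ with norm at most $M^C$ for $-1\le a\le2$. With Gronwall's inequality, this gives \eqref{5.3} for all $\Lambda\ge M^C$.

The next lemma shows that $H'$ is regular with respect to $A$. It is the only place where Definition~\ref{D2.1}(b) is used.

\begin{lemma}\label{L6.2}
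For $j=0,1,2$, we have $\|\ad_A^jT_0\|\le M^C$ and $\|\ad_A^j(T'-T_0)\|\le M^C\epsilon$.
\end{lemma}

\begin{proof}
Every $\xi\in\Omega_{p-1}+\cB_{4r}$ has the form $\xi'+g$ with $g\in K_{p-1}$ and $\dist(\xi',\cF_\delta)\le(p+3)r\le\delta$. So $F(\xi+k)=F(\xi')=F(\xi)$ for $k\in K$. The operator $e^{-ik\cdot x}Ae^{ik\cdot x}$ is obtained from $A$ by replacing $F$ with $F(\cdot+k)$. It follows that $A$ commutes with $e^{ik\cdot x}$ on Schwartz functions with momenta in $\Omega_{p-1}+\cB_{3r}$. This class of functions is preserved by $A$, and $\beta_m\chi(D)$ maps the Schwartz space into it. Hence
\begin{equation}\label{6.6}
\ad_A^j(V_1\chi(D))=\sum_me^{im\omega\cdot x}\ad_A^j(\beta_m\chi(D)).
\end{equation}

Clearly $\|\ad_A^j\chi(D)\|\le M^C$. To treat $\beta_m$, let $\tau_yu=u(\cdot+y)$, so that $A=\sum_l\int(x_l+y_l/2)\tau_y\,d\hat F_l(y)$. For a function $q$,
\begin{gather*}
[(x_l+y_l/2)\tau_y,\,q\tau_{y'}]=\tilde q\,\tau_{y+y'},\\
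\tilde q(x)=(x_l+y_l/2)(q(x+y)-q(x))-y_l'q(x).
\end{gather*}
With $|q|_n=\max_{|\alpha|\le n}\sup\jx^{|\alpha|}|\partial^\alpha q|$, the mean value theorem gives $|\tilde q|_{n-1}=O(\langle y\rangle^4\langle y'\rangle|q|_n)$ for $n=1,2$. Applying this at most twice and using Definition~\ref{D2.1}(a), we get $\|\ad_A^j\beta_m\|\le M^C\sup[\beta_m]$.

Since $V'=V_1\chi(D)+\chi(D)V_1-\chi(D)V_1\chi(D)$, \eqref{6.6} now gives $\|\ad_A^jV'\|\le M^C\epsilon$. Together with \eqref{6.5}, this bounds $\ad_A^j$ of the resolvents of $H_0$ and $H'$ by $M^C\langle w\rangle^j|\Im w|^{-j-1}$. The lemma follows from the second resolvent identity and \eqref{6.4}.
\end{proof}

The difference $H_1-H'$ decays as slowly as $V_1$. However, it takes $p$ scatterings to reach it from the energy shell, and so its effect on $T$ is of short range.

\begin{lemma}\label{L6.3}
The operator $Z=T-T'$ satisfies $\|Z\|_{1+\sigma}\le L^C$.
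\end{lemma}

\begin{proof}
Let $\tilde H=H_0+\tilde V$ be $H_1$ or $H'$. We claim that
\begin{equation}\label{6.7}
\|Q\zeta_2(\tilde H)\|_2\le M^C .
\end{equation}
The operators $X(z)=(H_0-z)^{-1}(1-\zeta_0(H_0))$ and $Y(z)=-X(z)\tilde V$ are holomorphic in $|z-E|<\delta/2$, and
\[
1-Y=X(\tilde H-z)+\zeta_0(H_0).
\]
The range of $Y^n\zeta_0(H_0)$ has momenta in $\Omega_n$, so $QY^n\zeta_0(H_0)=0$ for $n<p$. Therefore
\[
Q=QY^p+\sum_{n<p}QY^nX(\tilde H-z).
\]
Multiply on the right by $(z-\tilde H)^{-1}\zeta_2(\tilde H)$ and integrate over $|z-E|=3\delta/8$. The sum becomes holomorphic and drops out, leaving
\[
Q\zeta_2(\tilde H)=\frac1{2\pi i}\oint QY(z)^p(z-\tilde H)^{-1}\zeta_2(\tilde H)\,dz .
\]
On this circle, \eqref{6.3} and \eqref{6.4} bound $X(z)$ and $(z-\tilde H)^{-1}\zeta_2(\tilde H)$ by $M^C$ in the norm $\|\cdot\|_0$. Thus $\|Y\|_{2/p}\le M^C\epsilon\le1$ and $\|Y^p\|_2\le1$. This proves \eqref{6.7}, uniformly in $p$.

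Since $f=\zeta_2f$,
\[
f(H_1)-f(H')=\bigl(\zeta_2(H_1)-\zeta_2(H')\bigr)f(H_1)+\zeta_2(H')\bigl(f(H_1)-f(H')\bigr).
\]
By \eqref{6.4}, both differences on the right are integrals of
\[
(H'-w)^{-1}QV_1Q(H_1-w)^{-1}.
\]
After commuting functions of the same operator, the first term contains the factor $Q\zeta_2(H_1)$ and the second contains $\zeta_2(H')Q$. So \eqref{6.3} and \eqref{6.7} give $\|f(H_1)-f(H')\|_2\le M^C$. Finally, $\|f(H)-f(H_1)\|_{1+\sigma}\le L^C$ by \eqref{6.1}, \eqref{6.4} and the resolvent identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P6.1}]
Let $B_0=i[T_0,A]$, $B'=i[T',A]$, and $B=i[T,A]$. By Lemma~\ref{L6.2}, $B'(t)$ is bounded and Lipschitz with constant $M^C$. By Lemma~\ref{L6.3} and the mapping properties of $A$,
\begin{equation}\label{6.8}
\|\jx^\sigma(B-B')\|+\|(B-B')\jx^\sigma\|\le L^C .
\end{equation}
Interpolation gives $\|(e^{itA}-1)\jx^{-\sigma}\|\le M^C|t|^\sigma$. Hence $\|B\|\le L^C$ and $\|B(t)-B\|\le L^C|t|^\sigma$ for $|t|\le1$, and $B(t)$ is the norm derivative of $T(t)$.

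Next we prove positivity. Let $\Pi$ be the spectral projection of $H_0$ for $|\lambda-E|\le\delta/16$. For $u\in\Ran\Pi$ we have $T_0u=T_0^*u=(H_0-E)u$, so $\langle u,[T_0,e^{itA}]u\rangle=\langle u,[H_0,e^{itA}]u\rangle$. Differentiating at $t=0$ and using \eqref{6.5} and Definition~\ref{D2.1}(c), we get $\Pi B_0\Pi\ge\delta\Pi$. Since $\|(1-\Pi)u\|\le32M\|T_0u\|$ for all $u$, the Cauchy--Schwarz inequality gives $\Re B_0\ge\delta/2-M^CT_0^*T_0$. By Lemma~\ref{L6.2} and the smallness of $\epsilon$,
\begin{equation}\label{6.9}
\Re B'\ge\delta/3-M^C(T')^*T' .
\end{equation}
By Lemma~\ref{L6.3}, $\|T'u\|\le\|Tu\|+L^C\|\jx^{-\sigma}u\|$. With \eqref{6.8}, this yields
\begin{equation}\label{6.10}
\Re B\ge\delta/4-M^CT^*T-L^C\jx^{-2\sigma}.
\end{equation}

(i) If $u$ is a normalized eigenvector of $H$, then $\langle u,[T,e^{itA}]u\rangle=0$, so $\langle u,Bu\rangle=0$. If the eigenvalue is close enough to $E$, \eqref{6.10} gives $\|\jx^{-\sigma}u\|\ge L^{-C}$. Since $\jx^{-\sigma}(H+i)^{-1}$ is compact, an orthonormal family of such vectors is finite.

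(ii) By \eqref{6.2} and \eqref{5.1}, $\|\jx^{-\sigma}u\|\le L^{-C_1}\|u\|+2\eta^{-1}\|Tu\|$. For large $C_1$, \eqref{6.10} becomes $\Re B\ge\delta/8-(L/\eta)^CT^*T$. So Lemma~\ref{L5.1} applies to $H$, with a fixed power of $L/\eta$ as its parameter. Its part (i) and \eqref{5.3} give the claim.

(iii) We need a very accurate approximate null vector of $T$ whose weighted norm is not too large. We obtain it from $H'$.

Multiply a plane wave or Bloch wave of energy $E$ by $\theta(|x|/R)$ and normalize. The result $u$ satisfies $\|(H_0-E)u\|=O(1/R)$ and $\|\jx u\|=O(R)$, so $\|T'u\|\le M^C(R^{-1}+\epsilon)$. By \eqref{6.9}, Lemma~\ref{L5.1} applies to $H'$, with a fixed power of $M$ as its parameter. Take $R$ to be a large power of $M$. Both parts of that lemma then give a vector $\psi$ with $\|\jx\psi\|=1$ such that $u_y=(H'-E-iy)^{-1}\psi$ satisfies
\[
y\|u_y\|^2=\Im\langle\psi,u_y\rangle\ge M^{-C},\qquad\|\jx^{-1}u_y\|\le M^C
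\]
for all positive $y$ below a fixed power of $1/M$.

We have $\|T'u_y\|\le16M\|(H'-E)u_y\|\le16M$, and $\|Zu_y\|\le L^C$ by Lemma~\ref{L6.3}. Together with \eqref{6.3}, this shows that $\tilde u=u_y/\|u_y\|$ obeys
\[
\|T\tilde u\|\le L^Cy^{1/2},\qquad\|\jx\tilde u\|\le M^Cy^{-3}.
\]
Take $y$ to be a large fixed power of $\eta/L$ and apply Lemma~\ref{L5.1}(ii) to $H$. This proves the claim, after increasing $C_2$.
\end{proof}

\section{Proofs of the Main Theorems}

In this section we combine Proposition~\ref{P6.1} with the escape fields constructed earlier. Theorem~\ref{T2} needs one field at each energy, while Theorem~\ref{T1} needs a sequence of them.

\begin{proof}[Proof of Theorem~\ref{T2}]
Use the free setting if $U=0$ and the periodic setting otherwise. Let $K$ be the image of $G_N$ in $\Xi$, let $p$ be the least integer greater than $2/\gamma$, and let $S$ be the set of energies which are not regular for $(K,p)$. By Lemma~\ref{L3.3}(i) or Lemma~\ref{L4.3}, $S$ is finite or locally finite, respectively.

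Let $E\notin S$. Lemma~\ref{L2.2} gives an escape field, and we may take its size $M$ to be at least $M_0$. Let $V_1$ have amplitudes $(1-\theta(|x|/R))\beta_m$, and let $V_2=V-V_1$. Then $\epsilon=O(R^{2/p-\gamma})$, so \eqref{6.1} holds for large $R$ and some $L$. Proposition~\ref{P6.1}(i) proves (ii).

If in addition $E$ is not an eigenvalue, then $\one_{[E-\eta,E+\eta]}(H)\to0$ strongly as $\eta\to0$. By compactness of $\jx^{-\sigma}(H+i)^{-1}$, \eqref{6.2} holds for small $\eta$. The rest of the proposition proves (iii), and shows that $H$ is purely absolutely continuous near $E$.

The union of $S$ and the eigenvalues is closed and countable, so there is no singular continuous spectrum. By (iii), the absolutely continuous spectrum contains all but countably many points of $\spec H_0$, which is a perfect set. It is contained in $\spec H_0$ by Weyl's theorem. This proves (i).
\end{proof}

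\begin{proof}[Proof of Theorem~\ref{T1}]
Let $S$ be the set of $E>0$ at which $\cR(E+i0)$ does not exist or has zero imaginary part. By the remarks on $\cR$ in the introduction, we only need to bound the Hausdorff dimension of $S\cap J$ for each compact interval $J\subset(0,\infty)$. Set
\[
\kappa_0=3c_2C_0(c_2+1).
\]
In case $2^\circ$ we may assume $\gamma\le1$, and we fix an arbitrary $\kappa>\kappa_0$. In both cases we will show that the dimension is at most $\kappa_0/\kappa$. Let
\[
\rho_N=e^{\sqrt N}\ \text{ in case }1^\circ,\qquad\rho_N=N^{\kappa/(2\gamma)}\ \text{ in case }2^\circ,
\]
and let $b=\kappa/(3c_2C_0)$, $M_N=N^{c_2b}$, $L_N=\rho_N^2$. From now on $N$ is large. Then $L_N\ge N^\kappa\ge M_N$.

\emph{Step 1: truncation.} Let
\[
H^{(N)}=-\Delta+V_{\rm s}+\theta(e^{-N}|x|)\sum_{|m|\le N}e^{im\omega\cdot x}\beta_m,
\]
and let $\cR_N$ be its weighted resolvent. In both cases,
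\begin{equation}\label{7.1}
\|(H-H^{(N)})\jx^{-1}\|=O(\rho_N^{-j})\qquad\text{for every }j .
\end{equation}
Write $H^{(N)}=-\Delta+V_1+V_2$, where $V_1$ has the amplitudes
\[
\bigl(\theta(e^{-N}|x|)-\theta(|x|/\rho_N)\bigr)\beta_m,\qquad|m|\le N .
\]
These are supported in $\rho_N/2\le|x|\le e^N$, where $\jx^{2/N}=O(1)$ and $\sum_m\sup[\beta_m]=O(N^{-\kappa/2})$. Since $M_N^{-C_0}=N^{-\kappa/3}$, condition \eqref{6.1} holds with $p=N$, $M=M_N$, $L=L_N$. By Lemma~\ref{L3.3}(ii), there is an escape field for $(G_N,N)$ of size $M_N$ at every $E\in J$ outside at most $N^{c_2}$ intervals of length $2N^{-b}$.

\emph{Step 2: the energies where \eqref{6.2} fails.} Let $0<\eta\le1$. Suppose that \eqref{6.2} fails for $H^{(N)}$ at $E_1,\dots,E_n\in J$, with mutual distances greater than $2\eta$. The corresponding spectral subspaces are orthogonal. So there are orthonormal $u_1,\dots,u_n$ with
\[
\|\jx^{-\sigma}u_i\|>L_N^{-C_1},\qquad\|\Delta u_i\|=O(1).
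\]
If $R$ is a large fixed power of $L_N$, these bounds imply
\[
\|\one_{|x|\le R}\one_{|D|\le R}\,u_i\|\ge\tfrac12L_N^{-C_1}.
\]
The operator here has squared Hilbert--Schmidt norm $O(R^{2d})$. Hence $n\le L_N^{C_3}$, with $C_3$ independent of $\eta$. Taking a maximal such family, we cover the energies in $J$ where \eqref{6.2} fails by at most $L_N^{C_3}$ intervals of length $4\eta$.

Choose $\eta=L_N^{-q}$ with $q=(C_3+1)\kappa/\kappa_0$. Let $\mathcal E_N$ be the union of the intervals from Steps 1 and 2. For $s>\kappa_0/\kappa=(c_2+1)/b$,
\[
\sum_N\bigl(N^{c_2-bs}+L_N^{C_3-qs}\bigr)<\infty .
\]
So $\limsup\mathcal E_N$ has Hausdorff dimension at most $\kappa_0/\kappa$.

\emph{Step 3: passage to the limit.} Let $E\in J\setminus\limsup\mathcal E_N$. We show that $E\notin S$. For all large $N$, Proposition~\ref{P6.1} applies to $H^{(N)}$ at $E$, with $\Lambda_N=L_N^{(q+1)C_2}$. Put $y_N=\Lambda_N^{-6/\sigma}$. Then, for $0<y\le y_N$,
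\begin{equation}\label{7.2}
\|\cR_N(E+iy)-\cR_N(E+i0)\|\le\Lambda_N^{-2},\qquad\|\Im\cR_N(E+i0)\|\ge\Lambda_N^{-1}.
\end{equation}
The resolvent identity, \eqref{7.1}, and the bound $\|(H-E-iy)^{-1}\|_0=O(y^{-3})$ give
\[
\|\cR(E+iy)-\cR_N(E+iy)\|=O(y^{-4}\rho_N^{-j})\qquad\text{for every }j .
\]
Since $\rho_{N+1}\le\rho_N^2$, the number $1/y_{N+1}$ is at most a fixed power of $\rho_N$. So for large $N$,
\[
\|\cR(E+iy)-\cR_N(E+i0)\|\le2\Lambda_N^{-2}\qquad\text{for }y_{N+1}\le y\le y_N .
\]
The sequence $\Lambda_N$ is increasing, and $\sum\Lambda_N^{-1}<\infty$. Hence $\cR(E+i0)$ exists, and
\[
\|\cR(E+i0)-\cR_N(E+i0)\|\le4\sum_{n\ge N}\Lambda_n^{-2}=o(\Lambda_N^{-1}).
\]
By the lower bound in \eqref{7.2}, $\Im\cR(E+i0)\ne0$.
\end{proof}

\section{Failure of Asymptotic Completeness}

In this section we prove Theorem~\ref{T3}. The additional states move along the hyperplane $x_1=0$ and are held near it by Bragg reflection. Their transverse profile is the zero mode of Jackiw--Rebbi \cite{JR}. Producing a channel from a slowly widening transverse bound state is an idea of Yafaev \cite{Yaf}.

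Both halves of the proof use Cook's criterion: if $\|(i\partial_t-H)u(t)\|$ is integrable at $+\infty$, then $e^{itH}u(t)$ converges. The case $t\to-\infty$ follows by complex conjugation. Write $x=(s,x')$ with $s=x_1$.

\begin{proof}[Proof of Theorem~\ref{T3}]
The potential is $V=\sum_\pm e^{\pm2is}\beta_\pm$, with $\beta_\pm=\mp2is\jx^{-1-\gamma}$. Let $\hat g$ be smooth and compactly supported away from $\xi=0$ and $\xi_1=\pm1$. Put
\[
u_0=e^{it\Delta}g,\qquad u_\pm=(4\pm4D_1)^{-1}u_0,\qquad u=u_0-\sum_\pm\beta_\pm e^{\pm2is}u_\pm .
\]
Since $(i\partial_t+\Delta)(e^{\pm2is}u_\pm)=-e^{\pm2is}u_0$, the term $Vu_0$ cancels in $(i\partial_t-H)u$. Each remaining term contains $V\beta_\pm$ or a derivative of $\beta_\pm$. By nonstationary phase, the norm of their sum is $O(t^{-2\gamma}+t^{-1-\gamma})$, and $\|u-u_0\|\to0$. Such $g$ are dense, so the wave operator exists.

Next let $w\in C_c^\infty(\R^{d-1}\setminus\{0\})$. In the variables $t$, $s$, and $v=x'/(2t)$, define
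\begin{gather*}
a=(2t|v|)^{-1-\gamma},\qquad\lambda=\frac{i(1+\gamma)}{8t},\qquad P=a^{1/4}e^{-as^2/2},\\
\Phi=P\Bigl(\cos s+\lambda s\sin s-\frac{as}4\sin3s+\frac{\lambda as^2}4\cos3s\Bigr),\\
u(t,x)=e^{-it+i|x'|^2/(4t)}(2t)^{-(d-1)/2}\,w(v)\Phi(t,v,s).
\end{gather*}
A change of variables gives
\[
\|(i\partial_t-H)u\|=\bigl\|\bigl(i\partial_t+\partial_s^2+1-V+(2t)^{-2}\Delta_v\bigr)(w\Phi)\bigr\|_{L^2(dv\,ds)},
\]
where $\partial_t$ on the right is taken at fixed $v$. We estimate in $L^2(ds)$, uniformly for $v$ in the support of $w$, using $\|s^nP\|=O(a^{-n/2})$.

The term with $\Delta_v$ is $O(t^{-2})$. Since $|V-4as\sin2s|=O(at^{-2}\langle s\rangle^3)$, replacing $V$ by $4as\sin2s$ costs $O(a^{-1/2}t^{-2})$. Let $\mathcal L=-\partial_s^2-1+4as\sin2s$. For any function $q(s)$,
\begin{align*}
\mathcal L(q\cos s)&=2(q'+asq)\sin s+2asq\sin3s-q''\cos s,\\
\mathcal L(q\sin s)&=2(-q'+asq)\cos s-2asq\cos3s-q''\sin s .
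\end{align*}
Apply these with $q=P$ and $q=\lambda sP$, respectively, and note that $P'+asP=0$. The operator $-\partial_s^2-1$ multiplies $\sin3s$ and $\cos3s$ by $8$, so the last two terms of $\Phi$ cancel the third harmonics to leading order. We obtain
\[
\mathcal L\Phi=\lambda(4as^2-2)P\cos s+O(a+a^{1/2}t^{-1}).
\]
On the other hand, $i\partial_tP=\lambda(4as^2-2)P$, so
\[
i\partial_t\Phi=\lambda(4as^2-2)P\cos s+O(a^{-1/2}t^{-2}+a^{1/2}t^{-1}).
\]
All errors are integrable, because $a$ is of order $t^{-1-\gamma}$ and $0<\gamma<1$. Thus $\psi_w=\lim e^{itH}u(t)$ exists. It is linear in $w$, and $\|\psi_w\|^2=\frac12\sqrt\pi\,\|w\|^2$, so these vectors form an infinite-dimensional space.

Since $u(t)\to0$ weakly, $\psi_w$ is orthogonal to all eigenvectors of $H$. By Theorem~\ref{T2}, it lies in the absolutely continuous subspace. Since $a^{-1/2}=o(t)$, the mass of $u(t)$ outside $|s|\le\varepsilon t$ tends to zero for each $\varepsilon>0$. For any $g\in L^2$, the mass of $e^{it\Delta}g$ inside that region tends to $\int_{|2\xi_1|\le\varepsilon}|\hat g|^2$, which tends to zero with $\varepsilon$. Hence $\langle u(t),e^{it\Delta}g\rangle\to0$, and $\psi_w$ is orthogonal to the range of the wave operator.
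\end{proof}

\end{document}
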